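\documentclass[12pt,oneside,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Lb}{\bar L}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[]{The $\bar\partial$-Neumann operator gains one derivative in non-smooth strictly pseudoconvex domains}
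\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the domain of the $\bar\partial$-Neumann Laplacian on $(0,q)$-forms, $q\ge1$, is contained in $H^1$ for every finite intersection of $C^2$-smooth strictly pseudoconvex domains in a Hermitian manifold, with no transversality assumption, and for a class of infinite intersections. Thus Kohn's gain of one derivative on $L^2$ survives in the presence of corners, where the known general estimates gave $H^{1/2}$. The exponent $1$ is optimal in this class even for smooth data, and the result fails for $C^{1,1/2}$-smooth strictly pseudoconvex domains.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex manifold of dimension $n\ge 2$ and $E\to X$ a holomorphic vector bundle, both equipped with smooth Hermitian metrics. For an open set $\Omega\Subset X$ denote by $L^2_q(\Omega)$ the space of square integrable $E$-valued $(0,q)$-forms, and by $H^1_q(\Omega)$ the subspace of forms whose first distributional derivatives are square integrable in $\Omega$. (The bundle $E$ allows one to include $(p,q)$-forms.) Let $\db$ be the Cauchy--Riemann operator with its maximal domain and $\db^*$ its Hilbert space adjoint. The \emph{$\db$-Neumann Laplacian} is the non-negative self-adjoint operator
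\begin{gather*}
\Box_q=\db\db^*+\db^*\db,\\
\dom\Box_q=\big\{u\in\dom\db\cap\dom\db^*:\ \db u\in\dom\db^*,\ \db^*u\in\dom\db\big\},
\end{gather*}
in $L^2_q(\Omega)$. If $\Omega\subset\CC^n$ is bounded and pseudoconvex, $E$ is trivial and $q\ge1$, then by H\"ormander's theorem \cite{hor} it has a bounded inverse $N_q$, the \emph{$\db$-Neumann operator}. We refer to \cite{CS,FK} for the general theory.

For $1\le q\le n-1$ the boundary conditions encoded in $\dom\Box_q$ are not elliptic. The basic regularity result is Kohn's theorem \cite{kohn,FK}: if $\Omega$ is strictly pseudoconvex with $C^\infty$-smooth boundary and $q\ge 1$, then
\begin{equation}\label{eq-kohn}
\|u\|_{H^{s+1}(\Omega)}\le C_s\big(\|\Box_q u\|_{H^s(\Omega)}+\|u\|_{L^2(\Omega)}\big),\qquad u\in\dom\Box_q,\quad s\ge0.
\end{equation}
The proof starts from a subelliptic estimate, which places the form domain $\dom\db\cap\dom\db^*$ in $H^{1/2}$. The second half of the derivative is then obtained by commuting tangential operators through the boundary conditions, and this step depends on the smoothness of the boundary.

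The simplest non-smooth examples are intersections of strictly pseudoconvex domains, which occur whenever one localizes. For transversal intersections the subelliptic estimate was proved by Henkin, Iordan and Kohn \cite{HIK} and by Michel and Shaw \cite{MS1}; in particular, $N_q$ maps $L^2$ into $H^{1/2}$. Straube \cite{str} obtained subelliptic estimates on more general Lipschitz domains, and Michel and Shaw \cite{MS2} showed that $N_q$ preserves $H^{1/2}$ whenever there is a Lipschitz plurisubharmonic defining function. In the negative direction, Barrett and Vassiliadou \cite{BV} found that higher Sobolev regularity fails for the Bergman projection on the intersection of two balls, so \eqref{eq-kohn} cannot be expected for all $s$. For the intersection of two smooth strictly pseudoconvex domains in $\CC^2$, Ehsani \cite{ehs} derived estimates for $N_1$ in Sobolev scales weighted by powers of the defining functions. Ehsani and Lieb \cite{EL} obtained weighted estimates on domains whose defining function has critical points on the boundary. Apart from such special configurations, we know of no estimate for intersections with a target space better than $H^{1/2}$, and the validity of \eqref{eq-kohn} in the first case $s=0$ seems to have remained open.

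In this paper we prove \eqref{eq-kohn} with $s=0$ for the following class of sets.

\begin{definition}\label{def-adm}
An open set $\Omega\Subset X$ is called \emph{admissible} if there are an open neighborhood $W$ of $\overline\Omega$, constants $\kappa,c>0$ and a family $(\rho_i)_{i\in I}$ of real functions on $W$ such that
\begin{itemize}
\item[(i)] $\Omega=\{x\in W:\ \sup_{i\in I}\rho_i(x)<0\}$,
\item[(ii)] the family is bounded in $C^2(W)$,
\item[(iii)] $\partial\db\rho_i(\xi,\bar\xi)\ge\kappa|\xi|^2$ for all $i\in I$, all $x\in\Omega$ with $\rho_i(x)>-c$ and all $\xi\in T^{1,0}_xX$.
\end{itemize}
\end{definition}

Every finite intersection of sets $\Omega_i=\{\rho_i<0\}\Subset X$, with $\rho_i\in C^2(X)$ strictly plurisubharmonic near $\partial\Omega_i$, is admissible. Nothing is required of the differentials $\dd\rho_i$: the boundaries may be singular or tangent to each other, and $\Omega$ need not be Lipschitz. The interior of an arbitrary intersection of closed balls of bounded radii in $\CC^n$ is admissible as well. Our main result reads as follows:

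\begin{theorem}[Gain of one derivative]\label{thm-main}
Let $\Omega\Subset X$ be admissible and $1\le q\le n$. Then $\dom\Box_q\subset H^1_q(\Omega)$, and there is $C>0$ with
\[
\|u\|_{H^1(\Omega)}\le C\big(\|\Box_qu\|_{L^2(\Omega)}+\|u\|_{L^2(\Omega)}\big)\quad\text{for all }u\in\dom\Box_q.
\]
In particular, if $\Omega\subset\CC^n$ is admissible, then $N_q:L^2_q(\Omega)\to H^1_q(\Omega)$ is bounded.
\end{theorem}

The earlier subelliptic estimate follows by interpolation, see Remark~\ref{rmk-int}. Two examples show that the theorem is close to being the best possible. First, \eqref{eq-kohn} does not hold in our class for any $s>0$:

\begin{theorem}[Optimality of the exponent]\label{thm-exp}
There are a convex admissible domain $\Omega\subset\CC^2$ and a $(0,1)$-form $f$ with coefficients in $C^\infty_c(\Omega)$ such that $N_1f\notin H^s(\Omega)$ for every $s>1$.
\end{theorem}

Condition (ii) is used only to bound the real Hessian of $\sup_i\rho_i$ from below. The second example shows that positivity of the Levi form cannot replace this bound:

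\begin{theorem}[Role of the real Hessian]\label{thm-hess}
There are a bounded domain $\Omega\subset\CC^2$ with $C^{1,1/2}$-smooth boundary and a $(0,1)$-form $f$ with coefficients in $C^\infty_c(\Omega)$ such that $N_1f\notin H^1(\Omega)$, although $\Omega$ has a defining function $\rho\in C^{1,1/2}(\overline\Omega)\cap C^\infty(\Omega)$ whose complex Hessian is uniformly positive in $\Omega$.
\end{theorem}

The strategy of the proof of Theorem~\ref{thm-main} is taken from Pankrashkin's work \cite{pank} on the MIT bag operator in convex domains, which in turn builds on Grisvard's treatment of second-order equations \cite[Chap.~3]{gris}. One approximates the domain by smooth ones, uses an integral identity in which the large part of the boundary curvature has a favorable sign, and passes to a weak limit in $H^1$. For the MIT bag operator the identity controls the whole gradient. Its counterpart for $\Box_q$, the Morrey--Kohn--H\"ormander formula, controls only the antiholomorphic derivatives. To reach a holomorphic derivative $\nabla_Zu$ we pair $u$ with an auxiliary $\db$-closed form $v$ of degree $q+1$, chosen so that $v$ and $u\bar Z$ are the $(1,0)$- and $(0,1)$-parts of vector fields tangent to the boundary. The curvature identity for these fields contains $|\nabla_Zu|^2$ in the interior and the full real Hessian of the defining function on the boundary, and the corners contribute with the right sign.

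Section~\ref{sec-approx} constructs the smooth approximations and fixes the notation. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}, and the two examples are given in Sections~\ref{sec-exp} and~\ref{sec-hess}. Appendix~\ref{appa} contains the two classical identities for vector fields that we use.

\section{Approximations}\label{sec-approx}

Let $\Omega$ be admissible. Cover $\overline\Omega$ by finitely many holomorphic charts, each relatively compact in a larger one which carries a smooth orthonormal frame $L_1,\dots,L_n$ of $T^{1,0}X$ and a smooth orthonormal frame of $E$. In each chart choose a real smooth compactly supported function $\zeta$ so that the sum of $\zeta^2$ over all charts equals $1$ near $\overline\Omega$.

For a complex tangent vector $V$ write $V=V'+V''$ with $V'\in T^{1,0}X$ and $V''\in T^{0,1}X$. If $(x_\alpha)$ are the real coordinates of a chart, $V=\sum_\alpha V^\alpha\partial_\alpha$, and $r$ is a real $C^2$-function, put
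\[
\cH r(V):=\sum_{\alpha,\beta}(\partial_\alpha\partial_\beta r)\,V^\alpha\overline{V^\beta}.
\]
This number is real and depends on the chart. For $V''=0$ it equals the Levi form $\partial\db r(V,\bar V)$.

\begin{lemma}[Smooth exhaustion]\label{lem-approx}
There are constants $\kappa_0,c_0,\Lambda>0$ and real $C^\infty$-functions $r_j$, $j\in\NN$, defined near $\overline\Omega$, such that for the sets $D_j:=\{x\in\Omega:\,r_j(x)<0\}$ the following holds\textup{:}
\begin{itemize}
\item[(a)] $D_j\Subset\Omega$, $\dd r_j\neq0$ on $\partial D_j$, and each compact subset of $\Omega$ lies in $D_j$ for all large $j$,
\item[(b)] $|\dd r_j|\le\Lambda$ and $\cH r_j(V)\ge-\Lambda|V|^2$ in $\Omega$, in each chart,
\item[(c)] $\cH r_j(V)\ge\kappa_0|V'|^2-\Lambda|V''|^2$ on $\Omega\cap\{r_j>-c_0\}$, in each chart.
\end{itemize}
In particular, the sets $D_j$ have smooth strictly pseudoconvex boundaries.
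\end{lemma}

\begin{proof}
By (ii) and (iii) there is $C>0$ such that in $\Omega$ one has $|\dd\rho_i|\le C$ and $\cH\rho_i(V)\ge-C|V|^2$, and moreover
\[
\cH\rho_i(V)\ge\frac\kappa2|V'|^2-C|V''|^2\quad\text{where }\rho_i>-c.
\]
The function $\rho:=\sup_i\rho_i$ is continuous. Given $j$, choose by compactness a finite set $I_j\subset I$ with $\max_{i\in I_j}\rho_i>\rho-\frac1{8j}$ on $\overline\Omega$, and for $\lambda>0$ put
\[
s:=\frac1\lambda\log\sum_{i\in I_j}e^{\lambda\rho_i},\qquad p_i:=e^{\lambda(\rho_i-s)},\qquad\text{so that }\sum_{i\in I_j}p_i=1.
\]
Then $\dd s=\sum p_i\,\dd\rho_i$ and
\[
\cH s(V)=\sum p_i\,\cH\rho_i(V)+\lambda\Big(\sum p_i|V\rho_i|^2-\Big|\sum p_iV\rho_i\Big|^2\Big)\ge\sum p_i\,\cH\rho_i(V).
\]
At a point with $s>-c/2$ the indices with $\rho_i\le-c$ have total weight at most $|I_j|e^{-\lambda c/2}$. Hence for large $\lambda$ we have $|s-\rho|<\frac1{4j}$ on $\overline\Omega$ and
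\[
\cH s(V)\ge\frac\kappa4|V'|^2-2C|V''|^2\quad\text{on }\Omega\cap\{s>-c/2\}.
\]
Approximate $s$ in $C^2$ near $\overline\Omega$ by a smooth function and add a constant from $(\frac1{2j},\frac1j)$. By Sard's theorem we obtain a smooth $r_j$ which has $0$ as a regular value and satisfies $\rho<r_j<\rho+\frac2j$ on $\overline\Omega$. As $\rho\ge0$ on $\partial\Omega$, this gives (a). If the approximation is close enough and finitely many $j$ are discarded, then (b) and (c) hold with $\kappa_0=\kappa/8$ and $c_0=c/4$.
\end{proof}

From now on $D:=D_j$ and $r:=r_j$. The notation $A\lesssim B$ means $A\le CB$ with $C$ \emph{independent of $j$} and of the forms involved. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(D)$ with respect to the Riemannian volume $\dd m$. On $\partial D$ we use the measure $\dd\mu:=\dd\sigma/|\dd r|$, where $\dd\sigma$ is the surface measure, so that
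\[
\int_D\Div V\,\dd m=\int_{\partial D}Vr\,\dd\mu,
\]
and we denote by $\|\cdot\|_b$ the norm of $L^2(\partial D,\dd\mu)$. Working with $\dd\mu$ is the reason why no lower bound for $|\dd r|$ will be needed.

In a chart, a form $u$ is identified with the vector $(u_K)$ of its components in the orthonormal frames, and vector fields act on it componentwise. Let $\eps_k$ be the exterior multiplication by the $(0,1)$-form dual to $\Lb_k$, and $\iota_k$ its adjoint. These are constant matrices with $\eps_k\iota_l+\iota_l\eps_k=\delta_{kl}$. Up to terms of order zero, $\db$ and its formal adjoint $\vartheta$ are
\[
\sum_k\eps_k\Lb_k\quad\text{and}\quad-\sum_k\iota_kL_k.
\]
The operator $\iota_r:=\sum_k(L_kr)\iota_k$ is the adjoint of $\db r\wedge\cdot$, so it is defined globally. Let $C^\infty_q$ be the space of $E$-valued $(0,q)$-forms smooth on $\overline D$, with $C^\infty_{n+1}=\{0\}$. Green's formula reads
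\begin{equation}\label{eq-green}
(v,\db g)=(\vartheta v,g)+\int_{\partial D}\langle\iota_rv,g\rangle\,\dd\mu,\qquad v\in C^\infty_{q+1},\ g\in C^\infty_q.
\end{equation}
A smooth form $v$ belongs to $\dom\db^*$ if and only if $\iota_rv=0$ on $\partial D$, and then $\db^*v=\vartheta v$.

The only deep fact that we need about $D$ is the qualitative part of Kohn's theorem, see \cite{kohn}, \cite[Chap.~II and III]{FK} and \cite{KN}:

\begin{lemma}\label{lem-kohn}
Let $D\Subset X$ have a $C^\infty$-smooth strictly pseudoconvex boundary, $q\ge1$ and $t>0$. Then $(\Box_q+t)^{-1}$ maps $C^\infty_q$ into itself.
\end{lemma}

Let $\nabla$ be the Chern connection on $E$-valued forms and $\nb$ its $(0,1)$-part, so $|\nb w|^2=\sum_k|\nabla_{\Lb_k}w|^2$. For smooth forms we will use the norm
\[
\cN(w):=\|w\|+\|\nb w\|+\|w\|_b.
\]
It does not control the holomorphic derivatives of $w$, but it controls them in bilinear expressions:

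\begin{lemma}\label{lem-bil}
Let $P$ be a fixed first-order differential operator between bundles of forms, with coefficients smooth near $\overline\Omega$. Then
$|(w,Pg)|\lesssim\cN(w)\,\cN(g)$ for all smooth forms $w,g$ on $\overline D$.
\end{lemma}

\begin{proof}
Using the partition of unity we may assume that the coefficients of $P$ are compactly supported in a chart. The terms of order zero and the terms containing $\Lb_kg$ are bounded by a multiple of $\|w\|\,\cN(g)$. In a term containing $L_kg$ we integrate by parts. This produces $\Lb_kw$ and $w$ paired with $g$ in $D$, and a boundary integral with the factor $\Lb_kr$, which is bounded by Lemma~\ref{lem-approx}(b).
\end{proof}

\section{Proof of Theorem~\ref{thm-main} (gain of one derivative)}\label{sec-main}

\subsection{Curvature inequality}

Let $Z$ be a fixed smooth $(1,0)$-vector field on $X$, and let $u\in C^\infty_q$ and $v\in C^\infty_{q+1}$ with $q\ge0$. With each chart and each component index $K$ of a $(0,q)$-form we associate the complex vector field
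\begin{equation}\label{eq-V}
V:=\zeta\Big(\sum_{k=1}^n(\iota_kv)_K\,L_k-u_K\,\bar Z\Big).
\end{equation}
The symbol $\sum_V$ denotes the sum over all these fields. One has
\begin{equation}\label{eq-Vr}
\begin{gathered}
Vr=\zeta\big(\iota_rv-(\bar Zr)u\big)_K,\\
\sum_V|V'|^2=(q+1)|v|^2,\qquad\sum_V|V''|^2=|Z|^2|u|^2,
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq-div}
\Div V=-\zeta(\vartheta v+\nabla_{\bar Z}u)_K+\ell(u,v),
\end{equation}
where $\ell$ is a linear expression of order zero with smooth coefficients independent of $j$. If $\dd m=e^\phi\,\dd x$ in the chart, put
\begin{equation}\label{eq-T}
T(V):=\sum_{\alpha,\beta}\partial_\alpha V^\beta\,\partial_\beta\overline{V^\alpha}-\cH\phi(V).
\end{equation}
This is the interior term in the identities of Appendix~\ref{appa}.

\begin{lemma}\label{lem-T}
There are first-order differential operators $P_1,P_2$ with smooth coefficients independent of $j$ such that
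\begin{multline*}
\sum_VT(V)=|\nabla_Zu|^2+|\nb v|^2-|\db v|^2-2\re\langle\nabla_Zv,\db u\rangle\\
+\re\langle u,P_1u+P_2v\rangle+R,
\end{multline*}
where $|R|\lesssim|v|\big(|v|+|\nb v|+|u|+|\nb u|\big)$ pointwise.
\end{lemma}

\begin{proof}
Let $\nabla^0$ be the flat connection of the chart. The first term in \eqref{eq-T} is the trace of the product of the endomorphisms $\nabla^0V$ and $\nabla^0\bar V$, so it can be computed in the frame $(L_k,\Lb_k)$. Since the coordinates are holomorphic, $\nabla^0$ preserves the type of a vector field. Therefore, for $V=\sum_k(a_kL_k+b_k\Lb_k)$,
\begin{equation}\label{eq-Tab}
T(V)=\sum_{k,l}\Big(\Lb_la_k\,\overline{\Lb_ka_l}+L_lb_k\,\overline{L_kb_l}+2\re\big(L_la_k\,\overline{\Lb_kb_l}\big)\Big)+R_0.
\end{equation}
Here $R_0$ is the real part of a linear combination, with smooth coefficients, of the products
\[
a_k\,\overline{\Lb_ld},\qquad b_k\,\overline{L_ld},\qquad d\,\overline{d'},
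\]
in which $d$ and $d'$ run through the functions $a_1,\dots,a_n,b_1,\dots,b_n$.

Write $Z=\sum_kZ^kL_k$ and substitute $a_k=\zeta(\iota_kv)_K$ and $b_k=-\zeta u_K\overline{Z^k}$. After summation over $K$, the terms in \eqref{eq-Tab} in which both derivatives fall on $u$ or $v$ give
\[
\zeta^2\Big(\sum_{k,l}\langle\iota_k\Lb_lv,\iota_l\Lb_kv\rangle+|Zu|^2-2\re\Big\langle Zv,\sum_k\eps_k\Lb_ku\Big\rangle\Big),
\]
and the anticommutation relations yield
\[
\sum_{k,l}\langle\iota_k\Lb_lv,\iota_l\Lb_kv\rangle=\sum_k|\Lb_kv|^2-\Big|\sum_k\eps_k\Lb_kv\Big|^2.
\]
Now replace $\Lb_k$, $Z$ and $\sum_k\eps_k\Lb_k$ by $\nabla_{\Lb_k}$, $\nabla_Z$ and $\db$, from which they differ by terms of order zero. Each term produced by this replacement, by a derivative of $\zeta$ or $Z^k$, or by $R_0$ is of one of two kinds. Either it contains an undifferentiated component of $u$, and we include it in $\re\langle u,P_1u+P_2v\rangle$. Or it is a product of a component of $v$ with a component of $v$, $\Lb_kv$ or $\Lb_ku$, and we include it in $R$. It remains to sum over the charts.
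\end{proof}

The next inequality is the only place where the real Hessian of $r$ is used.

\begin{lemma}[Curvature inequality]\label{lem-curv}
Let $q\ge0$, $u\in C^\infty_q$, $v\in C^\infty_{q+1}$, and assume that $\iota_rv=(\bar Zr)u$ on $\partial D$. Then
\[
\|\nabla_Zu\|+\cN(v)\lesssim\|v\|+\|\db v\|+\|\vartheta v\|+\cN(u)+\cN(\db u).
\]
\end{lemma}

\begin{proof}
By \eqref{eq-Vr} all fields \eqref{eq-V} are tangent to $\partial D$. Identity \eqref{eq-A1} and formula \eqref{eq-div} give
\begin{multline*}
\sum_V\Big(\int_DT(V)\,\dd m+\int_{\partial D}\cH r(V)\,\dd\mu\Big)=\sum_V\|\Div V\|^2\\
\lesssim\|\vartheta v\|^2+\|v\|^2+\cN(u)^2.
\end{multline*}
By Lemma~\ref{lem-approx}(c) and \eqref{eq-Vr}, the sum of the boundary integrals is at least $\kappa_0\|v\|_b^2-C\|u\|_b^2$. In the interior we use Lemma~\ref{lem-T}. By Lemma~\ref{lem-bil},
\[
\big|(\nabla_Zv,\db u)\big|+\big|(u,P_1u+P_2v)\big|\lesssim\cN(v)\,\cN(\db u)+\cN(u)^2+\cN(u)\,\cN(v),
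\]
while $\int_D|R|\,\dd m\lesssim\|v\|\big(\cN(v)+\cN(u)\big)$. Altogether,
\begin{multline*}
\|\nabla_Zu\|^2+\cN(v)^2\lesssim\|v\|^2+\|\db v\|^2+\|\vartheta v\|^2+\cN(u)^2\\
+\cN(v)\big(\|v\|+\cN(u)+\cN(\db u)\big),
\end{multline*}
and the factor $\cN(v)$ on the right is absorbed by the left-hand side.
\end{proof}

For $u=0$ and $Z=0$ we recover the usual basic estimate with a uniform constant:
\begin{equation}\label{eq-basic}
\cN(w)\lesssim\|w\|+\|\db w\|+\|\vartheta w\|,\qquad w\in C^\infty_q\cap\dom\db^*,\quad q\ge1.
\end{equation}

\subsection{Auxiliary forms}

We need closed forms with a prescribed normal component. No estimates are claimed at this point.

\begin{lemma}[Lifting]\label{lem-lift}
Let $0\le q\le n$, $t>0$ and $F,\varphi\in C^\infty_q$ with $\iota_r\varphi=0$ on $\partial D$. Then there is $v\in C^\infty_{q+1}$ such that, with $h:=F-\vartheta v$,
\[
\db v=0,\qquad\db h=tv,\qquad\iota_rv=\varphi\ \text{ on }\partial D.
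\]
Moreover,
\begin{equation}\label{eq-lift}
(F,g)+\int_{\partial D}\langle\varphi,g\rangle\,\dd\mu=(h,g)+(v,\db g)\quad\text{for all }g\in C^\infty_q.
\end{equation}
\end{lemma}

\begin{proof}
If $q=n$, then $\varphi=0$ on $\partial D$, and we take $v=0$. Let $q<n$. Choose $\chi\in C^\infty(\overline D)$ equal to $|\db r|^{-2}$ near $\partial D$ and put $v_0:=\db(r\chi\varphi)$. This form is closed, and on $\partial D$
\[
\iota_rv_0=\chi\,\iota_r(\db r\wedge\varphi)=\varphi-\chi\,\db r\wedge\iota_r\varphi=\varphi.
\]
The form $k:=\db F-\db\vartheta v_0-tv_0$ is smooth and closed, and $v_1:=(\Box_{q+1}+t)^{-1}k$ is smooth by Lemma~\ref{lem-kohn}. The form $\gamma:=\db v_1$ lies in $\dom\db^*$ and satisfies $\db\db^*\gamma+t\gamma=\db k=0$, so $\gamma=0$. Hence $\db\vartheta v_1+tv_1=k$, and $\iota_rv_1=0$ on $\partial D$. The form $v:=v_0+v_1$ has the stated properties, and \eqref{eq-lift} follows from \eqref{eq-green}.
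\end{proof}

The estimate \eqref{eq-basic} is false in degree zero. It has the following substitute on the range of $\db^*$. The duality argument in its proof goes back to Berndtsson \cite{bern} and to Bonami and Charpentier \cite{BC}.

\begin{lemma}\label{lem-range}
Let $q\ge1$ and $w\in C^\infty_q\cap\dom\db^*$. Then
\[
\cN(\vartheta w)\lesssim\|w\|+\|\db\vartheta w\|.
\]
\end{lemma}

\begin{proof}
Put $a:=\vartheta w$ and note that $\|a\|^2=(w,\db a)$. If $q\ge2$, then $a\in\ran\db^*\subset\ker\db^*$, and \eqref{eq-basic} applies to $a$.

Let $q=1$. Then $|\nb a|=|\db a|$, so only $\|a\|_b$ has to be estimated. Apply Lemma~\ref{lem-lift} in degree zero with $F=0$, $\varphi=a$ and a number $t>0$ to be chosen. We obtain a closed $(0,1)$-form $v$ with
\[
\iota_rv=a\ \text{ on }\partial D,\qquad h=-\vartheta v,\qquad\db h=tv.
\]
Consider the fields \eqref{eq-V} built from this $v$ with $u=0$. They are of type $(1,0)$, and $\Div V=\zeta h_K+\ell(0,v)$. Since $\bar V$ involves only the derivatives $\Lb_k$, we have pointwise
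\begin{align*}
\sum_V\bar V(\Div V)&=\langle\db h,v\rangle+O\big(|v|(|h|+|v|+|\nb v|)\big),\\
\sum_V|\Div V|^2&=|h|^2+O\big(|v|(|h|+|v|)\big),\\
\sum_VT(V)&=|\nb v|^2+O\big(|v|(|v|+|\nb v|)\big),
\end{align*}
the last formula by Lemma~\ref{lem-T}. The implied constants depend neither on $j$ nor on $t$. Hence, with such a constant $C_1$,
\[
\sum_V\Big(|\Div V|^2+2\re\bar V(\Div V)+T(V)\Big)\ge(2t-C_1)|v|^2.
\]
Fix $t$ by $(2t-C_1)c_0=\kappa_0+\Lambda$. By Lemma~\ref{lem-approx}(c) where $r>-c_0$, and by Lemma~\ref{lem-approx}(b) where $r\le-c_0$,
\[
\sum_V\cH r(V)+|r|(2t-C_1)|v|^2\ge\kappa_0|v|^2\quad\text{in }D.
\]
As $\sum_V|Vr|^2=|a|^2$ on $\partial D$, identity \eqref{eq-A2} gives $\kappa_0\|v\|^2\le\|a\|_b^2$.

Finally take $g=a$ in \eqref{eq-lift}. Since $a=\db^*w$, we have $(h,a)=(\db h,w)=t(v,w)$, and so
\[
\|a\|_b^2=(v,tw+\db a)\le\kappa_0^{-1/2}\|a\|_b\,\|tw+\db a\|.\qedhere
\]
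\end{proof}

For $u\in\dom\Box_q$ one has
\[
\|\db u\|^2+\|\db^*u\|^2=(\Box_qu,u),\qquad\|\db\db^*u\|^2+\|\db^*\db u\|^2=\|\Box_qu\|^2.
\]
Applying \eqref{eq-basic} to $u$ and $\db u$, and Lemma~\ref{lem-range} to $u$, we arrive at

\begin{corollary}\label{cor-N}
Let $q\ge1$ and $u\in C^\infty_q\cap\dom\Box_q$. Then
\[
\cN(u)+\cN(\db u)+\cN(\vartheta u)\lesssim\|u\|+\|\Box_qu\|.
\]
\end{corollary}

\subsection{Uniform bound}

\begin{lemma}\label{lem-unif}
Let $q\ge1$ and $u\in C^\infty_q\cap\dom\Box_q$. Then
\[
\|u\|_{H^1(D)}\lesssim\|u\|+\|\Box_qu\|.
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $A$. Corollary~\ref{cor-N} gives $\|\nb u\|\lesssim A$. Finitely many smooth $(1,0)$-fields span $T^{1,0}X$ over $\overline\Omega$, so it suffices to show $\|\nabla_Zu\|\lesssim A$ for one fixed such field $Z$.

The formal adjoint of $\nabla_Z$ is $-\nabla_{\bar Z}$ up to a term of order zero. Let $F$ be the result of applying it to $u$. Then $\|F\|\lesssim A$ and
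\[
(u,\nabla_Zg)=(F,g)+\int_{\partial D}\big\langle(\bar Zr)u,g\big\rangle\,\dd\mu,\qquad g\in C^\infty_q.
\]
Since $\iota_ru=0$ on $\partial D$, Lemma~\ref{lem-lift} applies with $\varphi=(\bar Zr)u$ and $t=1$. It provides smooth forms $v$ and $h=F-\vartheta v$ with $v=\db h$ and $\iota_rv=(\bar Zr)u$ on $\partial D$. Taking $g=h$ in \eqref{eq-lift} we obtain
\begin{equation}\label{eq-hv}
\|h\|^2+\|v\|^2=(u,\nabla_Zh).
\end{equation}

To estimate the right-hand side put $w:=(\Box_q+1)^{-1}h$, which is smooth by Lemma~\ref{lem-kohn}, and decompose
\[
h=w+y+\db g,\qquad y:=\vartheta\db w,\qquad g:=\vartheta w.
\]
As $\|w\|+\|\Box_qw\|\le2\|h\|$, Corollary~\ref{cor-N} yields
\[
\cN(w)+\cN(g)+\|\db w\|\lesssim\|h\|.
\]
Furthermore, $\db w\in\dom\db^*$ and $\db y=v-\db w$, so Lemma~\ref{lem-range} applied to $\db w$ gives $\cN(y)\lesssim\|h\|+\|v\|$. (For $q=n$ one simply has $y=0$.)

The operator $P:=\nabla_Z\db-\db\nabla_Z$ is of first order, because $\nabla_Z$ has a scalar principal symbol. Using $u\in\dom\db^*$ we get
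\[
(u,\nabla_Zh)=\big(u,\nabla_Z(w+y)\big)+(\vartheta u,\nabla_Zg)+(u,Pg).
\]
Lemma~\ref{lem-bil} applies to each of the three terms, and together with Corollary~\ref{cor-N} it shows that
\begin{align*}
\big|(u,\nabla_Zh)\big|&\lesssim\big(\cN(u)+\cN(\vartheta u)\big)\big(\cN(w)+\cN(y)+\cN(g)\big)\\
&\lesssim A\big(\|h\|+\|v\|\big).
\end{align*}
By \eqref{eq-hv} we conclude that $\|h\|+\|v\|\lesssim A$, and then also $\|\vartheta v\|=\|F-h\|\lesssim A$. Since $\db v=0$, Lemma~\ref{lem-curv} and Corollary~\ref{cor-N} give $\|\nabla_Zu\|\lesssim A$.
\end{proof}

\subsection{Passage to the limit}

Let $q\ge1$ and let $f$ be a smooth $(0,q)$-form with compact support in $\Omega$. Denote by $\Box^j$ the $\db$-Neumann Laplacian of $D_j$ in degree $q$, and put
\[
u_j:=(\Box^j+1)^{-1}(f|_{D_j}),\qquad a_j:=\vartheta u_j,\qquad\gamma_j:=\db u_j.
\]
By Lemmas~\ref{lem-kohn} and~\ref{lem-unif}, the $L^2(D_j)$-norms of
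\[
u_j,\quad\nabla u_j,\quad a_j,\quad\gamma_j,\quad\db a_j,\quad\vartheta\gamma_j
\]
are bounded by $C\|f\|_{L^2(\Omega)}$ with $C$ independent of $j$ and $f$. Extend these six objects by zero to $\Omega$ and pass to a subsequence along which all of them converge weakly in $L^2(\Omega)$. Let $u$, $a$, $\gamma$ be the limits of $u_j$, $a_j$, $\gamma_j$. By Lemma~\ref{lem-approx}(a) we may test with forms compactly supported in $\Omega$. This shows that $a=\vartheta u$, $\gamma=\db u$, and that the other three limits are $\nabla u$, $\db a$ and $\vartheta\gamma$ in the sense of distributions. In particular,
\begin{equation}\label{eq-lim}
u\in H^1_q(\Omega),\qquad\|u\|_{H^1(\Omega)}\le C\|f\|_{L^2(\Omega)},\qquad\db a+\vartheta\gamma+u=f,
\end{equation}
and $u,a\in\dom\db$.

We still have to verify the two boundary conditions. If $g\in\dom\db$ in $\Omega$, then $g|_{D_j}\in\dom\db$ in $D_j$. For $g$ of degree $q-1$ this implies
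\[
(u_j,\db g)_{L^2(D_j)}=(a_j,g)_{L^2(D_j)},
\]
and in the limit $(u,\db g)_{L^2(\Omega)}=(a,g)_{L^2(\Omega)}$. Thus $u\in\dom\db^*$ with $\db^*u=a$. The same argument with $g$ of degree $q$ shows that $\gamma\in\dom\db^*$. Consequently $u\in\dom\Box_q$ and $u=(\Box_q+1)^{-1}f$.

The forms $f$ considered are dense in $L^2_q(\Omega)$, so by \eqref{eq-lim} the operator $(\Box_q+1)^{-1}$ is bounded from $L^2_q(\Omega)$ to $H^1_q(\Omega)$. This is the first claim of Theorem~\ref{thm-main}. If $\Omega\subset\CC^n$, then a subsequence of the pseudoconvex sets $D_j$ increases to $\Omega$, so $\Omega$ is pseudoconvex and $N_q$ is bounded in $L^2$. The second claim follows by taking $u=N_qf$. \qed

\begin{remark}\label{rmk-int}
If the admissible set $\Omega$ has Lipschitz boundary, then complex interpolation between $L^2_q(\Omega)$ and $\dom\Box_q$ gives a continuous embedding $\dom\Box_q^\theta\subset H^\theta(\Omega)$ for all $\theta\in[0,1]$. The case $\theta=1/2$ is the subelliptic estimate of \cite{HIK,MS1}.
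\end{remark}

\section{Proof of Theorem~\ref{thm-exp} (optimality of the exponent)}\label{sec-exp}

In the last two sections $X=\CC^2$, $E$ is trivial, $L_k=\partial/\partial z_k$, and we use the Lebesgue measure. We write $u=u_1\,\dd\bar z_1+u_2\,\dd\bar z_2$ and denote by $B_\Omega$ the Bergman projection of $\Omega$. On a bounded pseudoconvex domain, for $g\in C^\infty_c(\Omega)$ the form $u=N_1\db g$ satisfies
\begin{equation}\label{eq-can}
\db u=0,\qquad\db^*u=(1-B_\Omega)g,
\end{equation}
see \cite[Sec.~4.4]{CS}. In both examples we show that too much regularity forces the whole trace of $u$ to vanish. A similar mechanism was used by Costabel \cite{cos2} for the Laplacian. The contradiction comes from the following observation.

\begin{lemma}\label{lem-test}
Let $\Omega\subset\CC^2$ be a bounded pseudoconvex domain. There is $g\in C^\infty_c(\Omega)$ such that $N_1\db g\notin H^1_0(\Omega)$.
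\end{lemma}

\begin{proof}
The function $\bar z_1$ is not holomorphic, so we can choose $g\in C^\infty_c(\Omega)$ with $(g,(1-B_\Omega)\bar z_1)\ne0$. For $u:=N_1\db g$ we get from \eqref{eq-can}
\[
\int_\Omega u_1=(u,\db\bar z_1)=\big((1-B_\Omega)g,\bar z_1\big)\ne0.
\]
If $u$ belonged to $H^1_0(\Omega)$, then integration by parts and $\db u=0$ would give
\[
\int_\Omega u_1=-\int_\Omega\bar z_2\,\frac{\partial u_1}{\partial\bar z_2}=-\int_\Omega\bar z_2\,\frac{\partial u_2}{\partial\bar z_1}=0.\qedhere
\]
\end{proof}

Let $(t_k)_{k\ge1}$ be a dense sequence of distinct points in $(-1,1)$, and define
\[
\psi(x):=\sum_{k\ge1}2^{-k-2}|x-t_k|,\qquad\Omega:=\big\{z\in\CC^2:\ |z|^2+\psi(\re z_2)<1\big\}.
\]
The function $\psi$ is non-negative, convex and Lipschitz, $\psi(0)<1$, and $\psi'$ has a jump at each $t_k$. So $\Omega$ is a non-empty convex subset of the unit ball. Writing $\psi$ as the supremum of its supporting affine functions we see that $\Omega$ is admissible.

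Take $g$ from Lemma~\ref{lem-test} and put $f:=\db g$ and $u:=N_1f$. Suppose that $u\in H^s(\Omega)$ for some $s>1$; we may assume $s<3/2$. By the trace theorem for Lipschitz domains \cite{cos1}, the trace of $u$ belongs to $H^\sigma(\partial\Omega)$ with $\sigma=s-\frac12\in(\frac12,1)$. As $u\in\dom\db^*$, Green's formula gives
\begin{equation}\label{eq-bc}
\bar z_1u_1+\Big(\bar z_2+\frac12\psi'(\re z_2)\Big)u_2=0\quad\text{a.e. on }\partial\Omega.
\end{equation}
The set $\partial\Omega\cap\{z_1\ne0\}$ has full measure in $\partial\Omega$ and admits the locally bi-Lipschitz parametrization
\[
(x,y,\theta)\mapsto\Big(e^{\rmi\theta}\sqrt{1-x^2-y^2-\psi(x)},\ x+\rmi y\Big).
\]
In these coordinates $u_1,u_2\in H^\sigma_{\rm loc}$. Hence for a.e. $(y,\theta)$ they are $H^\sigma_{\rm loc}$-functions of $x$ on an interval, and so they are continuous in $x$. By \eqref{eq-bc} the product $\psi'u_2$ then agrees a.e. with a continuous function of $x$. This is only possible if $u_2$ vanishes at all points $t_k$ of the interval, so $u_2$ vanishes on the whole interval. Thus $u_2=0$ a.e. on $\partial\Omega$, and \eqref{eq-bc} shows the same for $u_1$. We obtain $u\in H^1_0(\Omega)$, contrary to the choice of $g$. \qed

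\section{Proof of Theorem~\ref{thm-hess} (role of the real Hessian)}\label{sec-hess}

Let $\BB\subset\CC^2$ be the unit ball with coordinates $\xi=(\xi_1,\xi_2)$, and $\SSS:=\partial\BB$ with its normalized surface measure. We use the theorem of Ryll and Wojtaszczyk \cite{RW}: there is $c_1>0$ such that for each $\lambda\in\NN$ some homogeneous holomorphic polynomial $p$ of degree $\lambda$ satisfies $|p|\le1$ on $\SSS$ and $\|p\|_{L^2(\SSS)}\ge c_1$.

\begin{lemma}\label{lem-F}
There is a function $F\in C^{1,1/2}(\overline\BB)$, holomorphic in $\BB$, with the following property. If $y$, $y\,\partial_{\xi_1}F$ and $y\,\partial_{\xi_2}F$ all belong to $H^1(\BB)$, then $y\in H^1_0(\BB)$.
\end{lemma}

\begin{proof}
Choose an integer $A\ge4$ so large that
\[
\eta:=\frac1{A^{1/2}-1}+\sum_{l\ge1}A^{l/2}e^{-A^l}\le\frac{c_1}{32},
\]
and put $\lambda_k:=A^k$ for $k\ge1$. Let $(e_k)$ be a dense sequence in the unit sphere of $L^2(\SSS)$. Averaging over the unitary group, we find rotations $p_k$ of the above polynomials, of degree $\lambda_k$, with $\|e_kp_k\|_{L^2(\SSS)}\ge c_1$. Since $|p_k|\le1$ on $\SSS$, it follows that
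\begin{equation}\label{eq-rw}
\limsup_{k\to\infty}\|ep_k\|_{L^2(\SSS)}\ge c_1\|e\|_{L^2(\SSS)}\quad\text{for all }e\in L^2(\SSS).
\end{equation}
Define $F:=\sum_k\lambda_k^{-3/2}p_k$. We have $|p_k|\le3$ on $(1+\lambda_k^{-1})\BB$, so by the Cauchy estimates $|\nabla p_k|\le C\lambda_k$ and $|\nabla^2p_k|\le C\lambda_k^2$ on $\overline\BB$. Therefore
\[
|\nabla F(\xi)-\nabla F(\xi')|\le C\sum_k\lambda_k^{-1/2}\min\{1,\lambda_k|\xi-\xi'|\}\le C'|\xi-\xi'|^{1/2}.
\]

Let $\mathcal R:=\xi_1\partial_{\xi_1}+\xi_2\partial_{\xi_2}$, so that $\mathcal R^2F=\sum_k\lambda_k^{1/2}p_k$. For $\tau$ in the interval $I_k:=[1-2/\lambda_k,1-1/\lambda_k]$ we have $\tau^{\lambda_k}\ge1/16$, and the sum of all terms other than the $k$-th is at most $\eta\lambda_k^{1/2}$ in modulus on $\tau\SSS$. Hence
\begin{equation}\label{eq-low}
|\mathcal R^2F(\tau\omega)|\ge\lambda_k^{1/2}\Big(\frac{|p_k(\omega)|}{16}-\frac{c_1}{32}\Big),\qquad\tau\in I_k,\quad\omega\in\SSS.
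\end{equation}

Now let $y$ be as in the statement. Then $y\,\mathcal RF\in H^1(\BB)$, and since $\mathcal RF$ is bounded, the product rule gives $y\,\mathcal R^2F\in L^2(\BB)$. As $\tau\to1$, the functions $y(\tau\,\cdot)$ converge in $L^2(\SSS)$ to the trace $e$ of $y$. If $e\ne0$, then \eqref{eq-rw} and \eqref{eq-low} show that for infinitely many $k$
\[
\big\|(y\,\mathcal R^2F)(\tau\,\cdot)\big\|_{L^2(\SSS)}\ge\frac{c_1}{64}\lambda_k^{1/2}\|e\|_{L^2(\SSS)}\quad\text{for all }\tau\in I_k.
\]
The intervals $I_k$ are disjoint and have length $1/\lambda_k$, so $y\,\mathcal R^2F\notin L^2(\BB)$, a contradiction.
\end{proof}

Write $F_k:=\partial_{\xi_k}F$, and for a small $\delta>0$ put
\[
\Phi(\xi):=\big(\xi_1+\delta F(\xi),\,\xi_2\big),\qquad J:=\det\Phi'=1+\delta F_1,\qquad\Omega:=\Phi(\BB).
\]
Extending $F$ to a compactly supported $C^{1,1/2}$-function, we see that for small $\delta$ the map $\Phi$ is the restriction of a $C^{1,1/2}$-diffeomorphism of $\CC^2$. It is biholomorphic on $\BB$. So $\Omega$ is pseudoconvex, has $C^{1,1/2}$-smooth boundary, and $\rho:=|\Phi^{-1}|^2-1$ is a defining function with the properties stated in Theorem~\ref{thm-hess}.

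Take $g$ from Lemma~\ref{lem-test}, put $f:=\db g$ and $u:=N_1f$, and suppose that $u\in H^1(\Omega)$. Regarding $(0,1)$-forms as columns, define on $\BB$ the form $\widetilde u:=J\,(\Phi')^{-1}(u\circ\Phi)$, that is,
\begin{equation}\label{eq-ut}
\widetilde u_1=u_1\circ\Phi-\delta F_2\,y,\qquad\widetilde u_2=y+\delta F_1\,y,\qquad y:=u_2\circ\Phi\in H^1(\BB).
\end{equation}
We claim that $\widetilde u\in H^1(\BB)$. Since $F_1$ and $F_2$ are bounded and holomorphic, $\widetilde u\in\dom\db$. The unitary map $U:L^2(\Omega)\to L^2(\BB)$, $U\chi:=J\,\chi\circ\Phi$, is a bijection between the domains of $\db$, and $UB_\Omega=B_\BB U$. A change of variables, together with the fact that $\bar J$ is annihilated by $\partial_{\xi_k}$, shows that
\[
(\widetilde u,\db U\chi)_{L^2(\BB)}=(u,\db\chi)_{L^2(\Omega)}=\big((1-B_\Omega)g,\chi\big)_{L^2(\Omega)},\qquad\chi\in\dom\db.
\]
Hence $\widetilde u\in\dom\db^*$ and $\db^*\widetilde u=(1-B_\BB)Ug$, where $Ug\in C^\infty_c(\BB)$. Let $N^\BB_q$ be the $\db$-Neumann operators of the ball. Then
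\[
\widetilde u=N_1^\BB\,\db Ug+\db^*N_2^\BB\,\db\widetilde u,
\]
because both sides have the same images under $\db$ and $\db^*$. The first term is smooth on $\overline\BB$ by Kohn's theorem. The second belongs to $H^1(\BB)$, since in top degree the $\db$-Neumann problem is the Dirichlet problem and $N_2^\BB$ maps $L^2$ into $H^2$. This proves the claim.

By \eqref{eq-ut} we now have $F_1y,F_2y\in H^1(\BB)$, and Lemma~\ref{lem-F} shows that $y$ has zero trace. So does $\widetilde u_2=Jy$. The boundary condition $\bar\xi_1\widetilde u_1+\bar\xi_2\widetilde u_2=0$ on $\SSS$ then forces the trace of $\widetilde u_1$ to vanish, and by \eqref{eq-ut} the same holds for $u_1\circ\Phi$. Thus $u\in H^1_0(\Omega)$, contrary to the choice of $g$. \qed

\appendix

\section{Identities for vector fields}\label{appa}

Let $D$, $r$ and $\dd\mu$ be as in Section~\ref{sec-approx}, and let $V$ be a smooth complex vector field on $\overline D$ whose support is a compact subset of one chart. With $T(V)$ defined by \eqref{eq-T}, one has
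\begin{equation}\label{eq-A1}
\int_DT(V)\,\dd m+\int_{\partial D}\cH r(V)\,\dd\mu=\int_D|\Div V|^2\,\dd m\qquad\text{if }Vr=0\text{ on }\partial D,
\end{equation}
and, without any boundary condition,
\begin{multline}\label{eq-A2}
\int_D\cH r(V)\,\dd m+\int_D|r|\Big(|\Div V|^2+2\re\bar V(\Div V)+T(V)\Big)\dd m\\
=\int_{\partial D}|Vr|^2\,\dd\mu.
\end{multline}
The first formula is the complexification of a classical identity, see \cite[Thm.~3.1.1.1]{gris}. For fields of type $(1,0)$ the second is a form of Berndtsson's identity \cite{bern}. Here are the proofs.

Let $Y$ be the field with components $Y^\beta:=\bar V(V^\beta)$. Since $\Div V=\sum_\alpha\partial_\alpha V^\alpha+V\phi$, direct differentiation gives
\begin{equation}\label{eq-A3}
\Div Y=\bar V(\Div V)+T(V),\qquad Yr=\bar V(Vr)-\cH r(V).
\end{equation}
Therefore the field $(\Div V)\bar V-Y$ has divergence $|\Div V|^2-T(V)$. If $V$ is tangent to $\partial D$, then so is $\bar V$, and $\bar Vr=\bar V(Vr)=0$ on $\partial D$. The divergence theorem now gives \eqref{eq-A1}.

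For general $V$ we integrate by parts and use $r=0$ on $\partial D$:
\begin{align*}
\int_D\bar V(Vr)\,\dd m&=\int_{\partial D}|Vr|^2\,\dd\mu-\int_D\overline{\Div V}\;Vr\,\dd m\\
&=\int_{\partial D}|Vr|^2\,\dd\mu+\int_Dr\Big(|\Div V|^2+V\big(\overline{\Div V}\big)\Big)\dd m,\\
-\int_DYr\,\dd m&=\int_Dr\Big(\bar V(\Div V)+T(V)\Big)\dd m.
\end{align*}
Adding the two equalities and using \eqref{eq-A3} and $r<0$ in $D$, we obtain \eqref{eq-A2}.

\end{document}
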